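# Rate-Distortion Dimension of Stochastic Processes with Nonsingular Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate-distortion dimension (RDD) of an analog stationary process can be smaller than its information dimension (ID). The two are known to agree when finite blocks share finite mutual information with the remote past. Here it is shown that, for an ergodic process, they agree as soon as the joint law of past and future, across a single gap, is not singular with respect to the product law. Under the same condition, and when local dimensions exist, the common value is the exact threshold of compressed sensing, with a strong converse. A necessary and sufficient condition is given for the equality to hold under every relabeling of the alphabet. Finally, every β-mixing process satisfies the equality, whereas a Markov chain that is ρ\*-mixing at an arbitrarily fast rate can have ID one and RDD zero.

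## I. Introduction

The entropy of a finely quantized analog source grows with both the blocklength and the resolution, and the two limits can be taken in either order. Refining the quantizer first gives the information dimension (ID) of Jalali and Poor [1], which extends that of Rényi [2]. Lengthening the block first leads to the rate-distortion dimension (RDD). For memoryless sources the two coincide, by a theorem of Kawabata and Dembo [3].

Rezagah, Jalali, Erkip and Poor [4, Th. 2] stated that RDD and ID coincide for every stationary process whose finite blocks have an RDD. Their proof bounds the error of the $m$-th order rate-distortion function by $\frac1m I(X^m;X_{-\infty}^0)$, so it needs this information to be finite. Geiger and Koch [5] showed that the equality fails for band-limited Gaussian processes. They proved it under the condition that, for some $g\ge0$,

$$I(X_{-\infty}^0;X_{g+1}^{g+k})<\infty\quad\text{for all }k. \tag{1}$$

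Beyond (1), the equality has been verified for particular models, including Gaussian processes with almost everywhere positive spectral density [5] and ARMA processes under mild conditions [6].

To see what (1) leaves out, consider the piecewise-constant source of [4]. It draws a fresh value from a density with probability $p\in(0,1)$ and otherwise repeats its last value. This source forgets its past exponentially fast. Yet $X_{g+1}=X_0$ with positive probability, so the information in (1) is infinite for every $g$.

The same obstacle appears in compressed sensing. Sampling rates above the RDD are achievable [7]. Gutman and Śpiewak [8] proved that rates below the ID are not, for finite-variance ψ\*-mixing sources that have local dimensions. Since ψ\*-mixing implies (1), their theorem also excludes this source.

This paper replaces these hypotheses with a much weaker one. Condition (1) forces the joint law of past and future to be absolutely continuous with respect to the product law. We show that, for an ergodic source, any positive share of absolutely continuous mass suffices, both for the equality of RDD and ID and for a strong converse in compressed sensing. We also identify the weakest relabeling-invariant hypothesis that gives the equality, and we determine which of the classical mixing conditions give it.

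Section II collects definitions and known results. Section III proves the main theorem, and Section IV gives its operational counterpart. Section V constructs a rapidly mixing Markov chain for which both fail. Section VI concludes.

### A. Notation

Logarithms are binary and $\|\cdot\|$ is the Euclidean norm. We write $X_i^j=(X_i,\dots,X_j)$, $X^n=X_1^n$, $X_S=(X_i)_{i\in S}$ and $[x]_b=2^{-b}\lfloor 2^bx\rfloor$. Scalar maps act on vectors and processes coordinatewise. Throughout, $\mathbf X=\{X_i\}_{i\in\mathbb Z}$ is real and stationary, with $H(\lfloor X_1\rfloor)<\infty$.

For a discrete stationary process $\mathbf Q$, let $H_k(\mathbf Q)=H(Q_{k+1}\mid Q^k)$. This sequence decreases to the entropy rate $\bar H(\mathbf Q)$, and $kH_k(\mathbf Q)\le H(Q^k)$.

If, given $V$, the variable $U$ takes at most $2^a$ values, with conditional mass function $\pi$, then $\log x\le x$ gives

$$E\Big(\log\frac1{\pi(U\mid V)}-a\Big)^+\le E\,\frac{2^{-a}}{\pi(U\mid V)}\le1. \tag{2}$$

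## II. Background

**Definition 1 (ID [1], [2]).** The ID of $X^k$ is $d(X^k)=\lim_b H([X^k]_b)/b$, when the limit exists. The upper ID of $\mathbf X$ is

$$\bar d_o(\mathbf X)=\lim_{k\to\infty}\limsup_{b\to\infty}\frac{H_k([\mathbf X]_b)}b .$$

The lower ID $\underline d_o(\mathbf X)$ uses $\liminf_b$. A common value is written $d_o(\mathbf X)$.

**Definition 2 (RDD [4]).** Let $R(\mathbf X,D)$ be the rate-distortion function under squared error. The upper RDD is

$$\overline{\dim}_R(\mathbf X)=2\limsup_{D\to0}\frac{R(\mathbf X,D)}{\log(1/D)} .$$

The lower RDD $\underline{\dim}_R(\mathbf X)$ uses $\liminf$. A common value is written $\dim_R(\mathbf X)$.

**Theorem 1 (Theorem 9 in [5]).**

$$\overline{\dim}_R(\mathbf X)=\limsup_{b\to\infty}\frac{\bar H([\mathbf X]_b)}b,\qquad \underline{\dim}_R(\mathbf X)=\liminf_{b\to\infty}\frac{\bar H([\mathbf X]_b)}b .$$

The statement in [5] uses all step sizes $1/m$. It is equivalent to this one, because for $2^b\le m<2^{b+1}$ each of the two quantizers determines the other up to three values.

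It follows that both $\bar d_o-\overline{\dim}_R$ and $\underline d_o-\underline{\dim}_R$ lie in $[0,\Delta(\mathbf X)]$, where

$$\Delta(\mathbf X)=\lim_{k\to\infty}\limsup_{b\to\infty}\frac{H_k([\mathbf X]_b)-\bar H([\mathbf X]_b)}b. \tag{3}$$

This reduction to quantized entropies is essentially the criterion of [5, Sec. V]. The problem is to find which sources satisfy it.

**Definition 3 (Mixing coefficients [9]).** Let $\beta(n)\in[0,1]$ be the total variation distance between the law of $(X_{-\infty}^0,X_n^\infty)$ and the product of its two marginals. The maximal correlation $\rho(V,W)$ is the supremum of $\|E[f(W)\mid V]\|_{L^2}$ over $f(W)$ of mean zero and variance one; it is symmetric in $V$ and $W$. Let $\rho^*(n)$ be the supremum of $\rho(X_S,X_T)$ over sets $S,T\subset\mathbb Z$ at distance at least $n$. The process is β-mixing, or ρ\*-mixing, if the corresponding coefficient tends to zero.

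Each of ψ-mixing, ψ\*-mixing, φ-mixing and information regularity implies β-mixing. Also, ρ\*-mixing implies ρ-mixing, α-mixing and ergodicity [9].

We use two further standard facts.

- *Tensorization* (Csáki and Fischer; see [9]). For countably many independent pairs $(V_i,W_i)$, we have $\rho((V_i)_i,(W_i)_i)=\sup_i\rho(V_i,W_i)$.
- *Equipartition* [10]. If $\mathbf Q$ is discrete, stationary and ergodic, $H(Q_1)<\infty$ and $a>\bar H(\mathbf Q)$, then there are sets of at most $2^{an}$ words that contain $Q^n$ with probability tending to one.

## III. Equivalence of RDD and ID under Nonsingular Memory

**Definition 4 (Singularity coefficient).** Let $s(V;W)$ be the mass of the singular part of $P_{VW}$ with respect to $P_V\otimes P_W$. For $g\ge0$, put

$$s(g)=\sup_k s(X_{-\infty}^0;X_{g+1}^{g+k}),\qquad s_\infty=\inf_g s(g).$$

The process has *nonsingular memory* if $s(g)<1$ for some $g$.

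Condition (1) gives $s(g)=0$, and in general $s(g)\le\beta(g+1)$.

**Definition 5 (Memory defect).** With $q$ ranging over all Borel maps $\mathbb R\to\{0,1\}^b$, put

$$\Gamma(\mathbf X)=\lim_{k\to\infty}\limsup_{b\to\infty}\ \sup_q\frac{H_k(q(\mathbf X))-\bar H(q(\mathbf X))}b\in[0,1].$$

**Theorem 2.**

(a) *If $\mathbf X$ is ergodic and has nonsingular memory, then*

$$\overline{\dim}_R(\mathbf X)=\bar d_o(\mathbf X)\quad\text{and}\quad\underline{\dim}_R(\mathbf X)=\underline d_o(\mathbf X). \tag{4}$$

(b) *For every stationary $\mathbf X$, we have $\Delta(\mathbf X)\le\Gamma(\mathbf X)\le s_\infty$.*

(c) *The equalities (4) hold for $f(\mathbf X)$, for every one-to-one Borel map $f:\mathbb R\to[0,1]$, if and only if $\Gamma(\mathbf X)=0$. More precisely, some such $f$ satisfies*

$$\bar d_o(f(\mathbf X))-\overline{\dim}_R(f(\mathbf X))\ge\Gamma(\mathbf X)^2/4 .$$

The proof rests on two lemmas. The first is a zero-one law, analogous to Berbee's theorem on the limit of $\beta(n)$ [11]. The second shows that separated blocks, outside a small exceptional set, are dominated by independent ones.

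**Lemma 1.** *If $\mathbf X$ is ergodic, then $s_\infty\in\{0,1\}$.*

**Lemma 2.** *Let $s(g)<\epsilon$ and $k\ge1$. Put $\ell=g+k$ and $B_i=X_{i+g+1}^{i+\ell}$. There are a constant $C\ge1$ and a Borel set $G$ such that the events $G_i=\{(X_{-\infty}^i,B_i)\in G\}$ have probability greater than $1-\epsilon$, and*

$$E\prod_{i\in J}1_{G_i}h_i(B_i)\le C^{|J|}\prod_{i\in J}E\,h_i(X^k) \tag{5}$$

*for all Borel $h_i\ge0$ and all finite $J\subset\mathbb Z$ whose elements are at least $\ell$ apart.*

*Proof of Lemma 1.* Given $V$ and $W$, choose a product-null Borel set $N$ that carries the singular part of $P_{VW}$, and let $S(V;W)=\{(V,W)\in N\}$. This event has probability $s(V;W)$.

If $N'$ is any other product-null set, then $P_{VW}(N'\setminus N)=0$. Under maps applied separately to $V$ and $W$, the preimage of a product-null set is product-null. Hence $S(V';W')\subset S(V;W)$ almost surely whenever $V'$ is a function of $V$ and $W'$ is a function of $W$.

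For $i\le j$, let

$$S_{i,j}=\bigcup_k S(X_{-\infty}^i;X_{j+1}^{j+k}).$$

Up to null sets the union is increasing, so $P(S_{i,j})=s(j-i)$. Likewise $S_{i,j}$ shrinks as $i$ decreases or $j$ increases. Therefore $S=\bigcap_{i\le j}S_{i,j}$ has probability $\lim_n P(S_{-n,n})=s_\infty$. The shift permutes the events $S_{i,j}$ up to null sets, so $S$ is invariant and has probability zero or one. ∎

*Proof of Lemma 2.* Take $V=X_{-\infty}^0$ and $W=B_0$, with $N$ as above. Let $G$ be the set of points outside $N$ at which the density of the absolutely continuous part is at most $C$. For large $C$ we have $P(G_0)>1-\epsilon$. The restriction of $P_{VW}$ to $G$ is at most $C\,P_V\otimes P_W$, so by stationarity

$$E[Y1_{G_i}h_i(B_i)]\le C\,E[Y]\,E\,h_i(X^k)$$

for every nonnegative function $Y$ of $X_{-\infty}^i$. For $i=\max J$, the product of the other factors in (5) is such a $Y$. Induction on $|J|$ finishes the proof. ∎

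*Proof of Theorem 2.* Part (a) follows from (b), Lemma 1 and (3).

*Part (b).* Let $q$ return the first $b$ binary digits of the fractional part. Then $[x]_b$ is equivalent to $(\lfloor x\rfloor,q(x))$, so

$$H_k([\mathbf X]_b)\le H(\lfloor X_1\rfloor)+H_k(q(\mathbf X)),\qquad \bar H([\mathbf X]_b)\ge\bar H(q(\mathbf X)).$$

This gives $\Delta\le\Gamma$.

Now fix $\epsilon>s_\infty$, a gap $g$ with $s(g)<\epsilon$, and $k\ge1$, and apply Lemma 2. Let $q:\mathbb R\to\{0,1\}^b$ be any Borel map. Put $\mathbf Q=q(\mathbf X)$ and $U_i=q(B_i)$, and let $\pi$ be the mass function of $Q^k$.

Let $J$ be the random set of those $i\in\{0,\ell,\dots,(n-1)\ell\}$ for which $G_i$ occurs. By (5),

$$P(J=I,\ U_I=u)\le C^n\prod_{i\in I}\pi(u_i).$$

Taking logarithms and expectations,

$$n+H(Q^{n\ell})\ge H(J,U_J)\ge nE\Big[1_{G_0}\log\frac1{\pi(U_0)}\Big]-n\log C .$$

By (2), $E[1_{G_0^c}\log(1/\pi(U_0))]\le\epsilon kb+1$. Dividing by $n$ and letting $n\to\infty$ gives

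$$\ell\bar H(\mathbf Q)\ge H(Q^k)-\epsilon kb-2-\log C .$$

Since $H(Q^k)\ge kH_k(\mathbf Q)$ and $\bar H(\mathbf Q)\le b$, we obtain

$$H_k(\mathbf Q)-\bar H(\mathbf Q)\le\Big(\epsilon+\frac gk\Big)b+\frac{2+\log C}k .$$

The constant $C$ depends on neither $q$ nor $b$. Letting $b\to\infty$ and then $k\to\infty$ gives $\Gamma\le\epsilon$.

*Part (c).* Since $\Gamma(f(\mathbf X))\le\Gamma(\mathbf X)$, sufficiency follows from (b).

Suppose $\Gamma=\Gamma(\mathbf X)>0$. By the definition, after passing to a subsequence, there are $k_j\to\infty$ and maps $q_j:\mathbb R\to\{0,1\}^{b_j}$ with $\sum_{i<j}b_i=o(b_j)$ and

$$\frac{H_{k_j}(q_j(\mathbf X))}{b_j}\to a,\qquad\frac{\bar H(q_j(\mathbf X))}{b_j}\to c,\qquad a-c\ge\Gamma .$$

Let $M=\lceil1/\Gamma\rceil$, and enumerate the rationals as $r_1,r_2,\dots$. Define the binary digits of $f(x)$ in stages. Stage $j$ consists of $Mb_j$ zeros, then the word $q_j(x)$, then the digit $1\{x<r_j\}$. The map $f$ is Borel and one-to-one, and the stages before stage $j$ occupy $o(b_j)$ digits.

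Fix $k$, and let $b=(M+1+o(1))b_j$ be the position at which $q_j(x)$ ends. Conditioning on the earlier stages of $k$ symbols removes at most $k\cdot o(b_j)$ bits. Once $k_j\ge k$, we therefore have

$$H_k([f(\mathbf X)]_b)\ge H_k(q_j(\mathbf X))-o(b_j)\ge(a-o(1))b_j .$$

Hence $\bar d_o(f(\mathbf X))\ge a/(M+1)$.

Next let $b$ be any position between the start of $q_j(x)$ and the start of $q_{j+1}(x)$. Suppose the first $b$ digits include $u$ digits of $q_j(x)$. Then

$$\frac{\bar H([f(\mathbf X)]_b)}b\le\frac{\min(u,cb_j)+o(b_j)}{Mb_j+u}\le\frac c{M+c}+o(1).$$

By Theorem 1, the gap between the two upper dimensions is at least

$$\frac a{M+1}-\frac c{M+c}=\frac1{M+1}\Big(a-c-\frac{c(1-c)}{M+c}\Big)\ge\frac{\Gamma-1/(4M)}{M+1}\ge\frac{\Gamma^2}4 .$$

The last step uses $M\ge1/\Gamma$ and $M+1\le3/\Gamma$. ∎

**Corollary 1.** *The equalities (4) hold in each of the following cases.*

1. *$\mathbf X$ is β-mixing, at any rate.*
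2. *$\mathbf X$ is an ergodic Markov chain, and for some $n\ge1$ the law of $(X_0,X_n)$ is not singular with respect to the product of its marginals.*
3. *$X_i=\varphi(X_{i-r}^{i-1})+W_i$, where $\varphi$ is Lipschitz and $\mathbf W$ is ergodic with nonsingular memory.*

*Proof.* In case 1, $s_\infty\le\lim_n\beta(n)=0$.

In case 2, consider the joint and product laws of $(X_{-\infty}^0,X_n^{n+k-1})$. They arise from the joint and product laws of $(X_0,X_n)$ by applying the same backward and forward kernels. This preserves absolute continuity, so $s(n-1)\le s(X_0;X_n)<1$.

In case 3, given $[X_{i-r}^{i-1}]_b$, each of $[X_i]_b$ and $[W_i]_b$ determines the other up to $K$ values, with $K$ independent of $b$. Thus $H(\lfloor W_1\rfloor)<\infty$ and $\bar H([\mathbf W]_b)\le\bar H([\mathbf X]_b)+\log K$. Also, for all $n$ and $k$,

$$nH_n([\mathbf X]_b)\le H([X^n]_b)\le rH([X_1]_b)+kH([W_1]_b)+nH_k([\mathbf W]_b)+n\log K .$$

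Both single-letter entropies are at most $b+O(1)$. Divide by $nb$ and let $b$, $n$ and $k$ tend to infinity, in that order. This gives $\Delta(\mathbf X)\le\Delta(\mathbf W)=0$. ∎

Case 3 contains the ARMA equality of [6], where $\varphi$ is linear and $\mathbf W$ is a finite moving average of i.i.d. variables.

**Remark 1.** Condition (1) and all the usual mixing conditions are unchanged by one-to-one Borel relabelings of the alphabet. By part (c), any hypothesis with this invariance that implies (4) must imply $\Gamma=0$. So $\Gamma=0$ is the weakest hypothesis of this kind. When $\Gamma>0$, part (c) produces a gap for some relabeling, not necessarily for $\mathbf X$ itself.

## IV. RDD as the Threshold of Compressed Sensing

Let $A$ be an $m\times n$ matrix of i.i.d. standard Gaussian entries, independent of $\mathbf X$, with $m=\lfloor\alpha n\rfloor$ and $\alpha>0$. With $F$ ranging over all Borel decoders, put

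$$P_n(\alpha,\delta)=\sup_F P\big(\|X^n-F(AX^n,A)\|\le\delta\sqrt n\big).$$

**Definition 6 (Regular process).** For $x\in\mathbb R^k$, let $p_b(x)=P([X^k]_b=[x]_b)$. The process is *regular* if, for every $k$, the limit $\lambda_k(x)=\lim_b\frac1b\log\frac1{p_b(x)}$ exists for $P_{X^k}$-almost every $x$.

This is the local dimension regularity assumed in [8], where balls are used. Indeed, the mass of the ball of radius $\sqrt k\,2^{-b}$ about $X^k$, divided by $p_b(X^k)$, is at least one. Its mean is bounded in $b$, because each dyadic cube has boundedly many neighbors within that distance. By the Borel–Cantelli lemma, the ratio is eventually at most $b^2$.

For a regular process, (2) with $V=\lfloor X^k\rfloor$ gives

$$E\Big(\frac1b\log\frac1{p_b(X^k)}-k\Big)^+\le\frac{H(\lfloor X^k\rfloor)+1}b\to0 .$$

Hence $\lambda_k\le k$ almost surely, and $d(X^k)=E\lambda_k(X^k)$ by bounded convergence. It follows that $d_o(\mathbf X)$ exists. Since $H(Q^k)\ge kH_k(\mathbf Q)$,

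$$E\lambda_k(X^k)\ge k\,d_o(\mathbf X). \tag{6}$$

**Theorem 3.** *Let $\mathbf X$ be ergodic and regular, with nonsingular memory, and let $d=\dim_R(\mathbf X)=d_o(\mathbf X)$.*

(a) *If $\alpha<d$, then $P_n(\alpha,\delta)\to0$ for some $\delta>0$.*

(b) *If $\alpha>d$, then $P_n(\alpha,\delta)\to1$ for every $\delta>0$. This part holds for every ergodic $\mathbf X$ and every $\alpha>\underline{\dim}_R(\mathbf X)$.*

Part (b) is essentially due to [7], and a short proof is included for completeness. Part (a) extends the main theorem of [8]. It replaces ψ\*-mixing by nonsingular memory, drops the finite variance, and shows that the probability of success tends to zero.

The passage from a small-ball bound to a converse follows the energy method of [8], which builds on [12]. The new input is the following bound.

**Lemma 3.** *Under the hypotheses of Theorem 3, let $0<\gamma<d$. There are $C_1\ge1$ and events $E_n$ with $P(E_n)\to1$ such that, for all $n$, all $z\in\mathbb R^n$ and all integers $b\ge0$,*

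$$P\big(E_n,\ \|X^n-z\|\le2^{-b}\sqrt n\big)\le C_1^n\,2^{-\gamma bn}.$$

*Proof of Lemma 3.* Choose $0<\epsilon<d-\gamma$. By Lemma 1, there is a $g$ with $s(g)<\epsilon$. Choose $k$ so large that $(d-\epsilon)k-2>\gamma\ell$, where $\ell=g+k$. Take $G_i$ and $C$ from Lemma 2.

Let $T=\max(\lceil\lambda_k\rceil-1,0)$. Then $T\ge\lambda_k-1$, and either $T=0$ or $T<\lambda_k$. Hence $\sup_{b\ge0}2^{bT(x)}p_b(x)$ is finite almost everywhere. Put $\tau(x)=T(x)$ where this supremum is at most $C'$, and $\tau(x)=0$ elsewhere. By (6), a sufficiently large $C'\ge1$ gives $E\tau(X^k)\ge kd-2$.

For $t\in\{0,\dots,k\}$, the set $\{\tau=t\}$ has mass at most $C'2^{-bt}$ in each dyadic cube of side $2^{-b}$. Sum over the cubes and use $1+2\sum_{i\ge0}e^{-i^2}<4$. For every $y\in\mathbb R^k$, this gives

$$E\Big[1\{\tau(X^k)=t\}\,e^{-4^b\|X^k-y\|^2}\Big]\le4^kC'\,2^{-bt}. \tag{7}$$

Put $\tau_i=1_{G_i}\tau(B_i)$. Then $E\tau_0\ge kd-2-\epsilon k>\gamma\ell$. By the ergodic theorem, the events

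$$E_n=\Big\{\sum_{i=0}^{n-\ell}\tau_i\ge\gamma\ell n\Big\}$$

have probability tending to one.

On $E_n$, some residue class modulo $\ell$ contributes at least $\gamma n$ to the sum. Hence $E_n$ is covered by at most $(k+1)^n$ events of the form

$$\bigcap_{i\in J}\big(G_i\cap\{\tau(B_i)=t_i\}\big),$$

where $J\subset\{0,\dots,n-\ell\}$ lies in one residue class, $1\le t_i\le k$, and $\sum_{i\in J}t_i\ge\gamma n$.

The blocks $B_i$, $i\in J$, occupy disjoint coordinates of $X^n$. If $z_{(i)}$ denotes the matching block of $z$, then

$$1\{\|X^n-z\|\le2^{-b}\sqrt n\}\le e^n\prod_{i\in J}e^{-4^b\|B_i-z_{(i)}\|^2}.$$

By (5) and (7), each covering event contributes at most $(e\,4^kCC')^n2^{-\gamma bn}$. The lemma follows with $C_1=e(k+1)4^kCC'$. ∎

*Proof of Theorem 3.* We use two elementary facts. A ball of radius $r\sqrt m$ in $\mathbb R^m$ has volume at most $(\sqrt{2\pi e}\,r)^m$. Also, $P(\|Av\|>2\sqrt m\,\|v\|)\to0$ uniformly in $v$.

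*Part (a).* Fix $\gamma\in(\alpha,d)$, and let $\nu(\cdot)=P(E_n,\ X^n\in\cdot)$, with $E_n$ from Lemma 3. By equipartition, there are a constant $C_0\ge1$ and sets $\mathcal T_n\subset\mathbb Z^n$ with $|\mathcal T_n|\le C_0^n$ and $P(\lfloor X^n\rfloor\in\mathcal T_n)\to1$.

Let $4\delta=2^{-b_0}$, with the integer $b_0$ chosen below. Given a decoder $F$, let $S_A$ be the set of $x\in\mathbb R^n$ satisfying

$$\lfloor x\rfloor\in\mathcal T_n,\qquad\|A(x-\lfloor x\rfloor)\|\le2\sqrt{mn},\qquad\|x-F(Ax,A)\|\le\delta\sqrt n .$$

The probability of success is at most $E\,\nu(S_A)+o(1)$, uniformly in $F$.

Fix $A$ and a compact set $K\subset S_A$. Two points of $K$ with the same image under $A$ are within $2\delta\sqrt n$ of each other. By compactness, for all small $\eta>0$, any $x,x'\in K$ with $\|A(x-x')\|_\infty\le\eta$ satisfy $\|x-x'\|\le4\delta\sqrt n$.

The set $AK$ lies in at most $C_0^n$ balls of radius $2\sqrt{mn}$. Since $2\sqrt{2\pi e}<9$, for small $\eta$ it meets at most $C_0^n(9\sqrt n/\eta)^m$ grid cubes of side $\eta$. The Cauchy–Schwarz inequality over these cubes, with $\eta=1/j$, gives

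$$\nu(K)^2\le C_0^n(9\sqrt n)^m\liminf_{j\to\infty}j^m\,(\nu\otimes\nu)\big\{\|A(x-x')\|_\infty\le1/j,\ \|x-x'\|\le4\delta\sqrt n\big\}.$$

The right side does not depend on $K$. By inner regularity it also bounds $\nu(S_A)^2$.

For $v\ne0$, we have $P(\|Av\|_\infty\le\eta)\le(\eta/\|v\|)^m$. By Lemma 3, $\nu$ has no atoms. Fatou's lemma and Fubini's theorem therefore give

$$E\,\nu(S_A)^2\le C_0^n\,9^m\iint_{0<\|x-x'\|\le2^{-b_0}\sqrt n}\Big(\frac{\sqrt n}{\|x-x'\|}\Big)^m d\nu(x)\,d\nu(x').$$

Split the integral into dyadic shells and apply Lemma 3. Since $m\le\alpha n\le n$,

$$E\,\nu(S_A)^2\le(18C_0C_1)^n\sum_{b\ge b_0}2^{-(\gamma-\alpha)bn}.$$

Choose $b_0$ with $2^{(\gamma-\alpha)b_0}>18C_0C_1$. The bound then tends to zero, uniformly in $F$.

*Part (b).* Fix $\delta>0$ and $\gamma$ with $\underline{\dim}_R(\mathbf X)<\gamma<\alpha$. By Theorem 1, there is a $b$ with $\bar H([\mathbf X]_b)<\gamma b$ and $(\alpha-\gamma)b>\alpha\log(4/\delta)$. Take a codebook of at most $2^{\gamma bn}$ words that contains $[X^n]_b$ with probability tending to one.

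Decode to the first codeword $c$ with $\|Ac-AX^n\|\le2^{1-b}\sqrt{mn}$. The word $[X^n]_b$ passes this test with probability tending to one. Given $X^n$, a codeword at distance greater than $\delta\sqrt n$ passes with probability at most

$$(2\pi\delta^2n)^{-m/2}\big(\sqrt{2\pi e}\;2^{1-b}\sqrt n\big)^m\le(2^{2-b}/\delta)^m .$$

By the choice of $b$, the union bound over the codebook tends to zero. ∎

**Corollary 2.** *For the piecewise-constant source with jump probability $p\in(0,1)$ and a density of bounded support, both parts of Theorem 3 hold with $d=p$.*

*Proof.* Here $\beta(n)\le(1-p)^n$, so the source is ergodic with nonsingular memory. Its ID is $p$ [1].

The law $\mu$ of $X^k$ is a finite mixture of measures $\mu_I$, one for each pattern of jumps. Under $\mu_I$, the values of the $r_I$ constant runs have a joint density. Let $\mathcal Q_b(x)$ be the dyadic cube of side $2^{-b}$ containing $x$. By martingale convergence, both $2^{br_I}\mu_I(\mathcal Q_b(x))$ and $\mu_I(\mathcal Q_b(x))/\mu(\mathcal Q_b(x))$ have finite positive limits for $\mu_I$-almost every $x$. So the source is regular. ∎

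## V. RDD of a Rapidly Mixing Markov Chain

By Corollary 1, every mixing condition that implies β-mixing gives (4). This section shows that α-, ρ- and ρ\*-mixing do not, at any rate of decay.

**Theorem 4.** *For every sequence $\epsilon_n>0$, there is a stationary, ergodic, regular, first-order Markov chain $\mathbf X$, with $X_1$ uniform on $[0,1]$, such that*

$$\rho^*(n)\le\epsilon_n\ \text{ for all }n\ge1,\qquad d(X^k)=k\ \text{ for all }k,\qquad\dim_R(\mathbf X)=0 .$$

The chain is assembled from independent layers controlled by tensorization, a device familiar from Bradley's examples in mixing theory (see [9]). The building block below obtains noise of small entropy and small bias from a good linear code, an idea related to the construction of Naor and Naor [13].

**Lemma 4.** *For $L\ge2$ and $\eta\in(0,1)$, there are an integer $w$ and a Markov chain $Z_0,\dots,Z_{L-1}$ with the following properties. Each $Z_i$ is uniform on $\mathbb F_2^w$, $H(Z_0^{L-1})\le2w$, and $\rho(Z_S,Z_T)\le\eta$ for all disjoint $S$ and $T$.*

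*Proof of Lemma 4.* Put $\kappa=\eta/L$, and let $h_2$ be the binary entropy function. Starting with the largest, choose $0<\theta_1<\dots<\theta_{L-1}<1/2$ such that

$$6L\,h_2(\theta_{L-1})\le1,\qquad2\sum_{i<t}\theta_i\le\kappa^2\theta_t\quad\text{for all }t .$$

Then choose $w$ with $(1-2\theta_1)^w\le\kappa$.

There is a matrix $\Phi\in\mathbb F_2^{w\times6w}$ such that $u^\top\Phi$ has Hamming weight $|u^\top\Phi|\ge w$ for all $u\ne0$. Indeed, for a uniformly random matrix, Hoeffding's inequality bounds the failure probability for each $u$ by $e^{-4w/3}<2^{-w}$.

Let $Z_0$ be uniform, and let $N_t\in\mathbb F_2^{6w}$ have i.i.d. $\mathrm{Bern}(\theta_t)$ entries, all independent. Put $Z_t=Z_{t-1}+\Phi N_t$. Each $Z_t$ is uniform, and

$$H(Z_0^{L-1})\le w+6wL\,h_2(\theta_{L-1})\le2w .$$

We prove $\rho(Z_S,Z_T)\le(|S|+|T|)\kappa$ by induction on $|S|+|T|$. This is trivial if either set is empty. Otherwise assume, by symmetry, that $t=\max(S\cup T)$ belongs to $T$. Then $Z_S$ is measurable with respect to $\mathcal F=\sigma(Z_0,N_1,\dots,N_{t-1})$.

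Suppose first that $T=\{t\}$. The orthonormal characters $\chi_u(z)=(-1)^{u^\top z}$ satisfy

$$E[\chi_u(Z_t)\mid\mathcal F]=(1-2\theta_t)^{|u^\top\Phi|}\chi_u(Z_{t-1}).$$

For $u\ne0$ the factor is at most $\kappa$, so $\rho(Z_S,Z_t)\le\kappa$.

Otherwise put $T'=T\setminus\{t\}$ and $r=\max T'$. Let $V=\sum_{r<i<t}N_i$ and $V'=V+N_t$. Then $Z_t=Z_r+\Phi V'$, and $(V,V')$ is independent of $Z_{T'}$.

The coordinate pairs of $(V,V')$ are i.i.d. pairs of bits. Viewed as real variables, they satisfy

$$\operatorname{Cov}(V_1,V_1')=(1-2\theta_t)\operatorname{Var}V_1,\qquad\operatorname{Var}V_1\le\sum_{i<t}\theta_i,\qquad\operatorname{Var}V_1'\ge\theta_t/2 .$$

For bits, the maximal correlation is the absolute value of the ordinary correlation. So tensorization gives $\rho(V,V')\le\kappa$.

Let $f(Z_T)$ have mean zero and variance one. Write $f=f_0(Z_{T'})+f_1(Z_{T'},V')$, where $f_0=E[f\mid Z_{T'}]$. Both terms have $L^2$ norm at most one, and $Ef_1(z,V')=0$ for every $z$. Applying $\rho(V,V')\le\kappa$ for each $z$ gives

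$$\|E[f_1\mid\mathcal F]\|_{L^2}=\|E[f_1\mid Z_{T'},V]\|_{L^2}\le\kappa .$$

Thus $\|E[f\mid Z_S]\|_{L^2}\le\rho(Z_S,Z_{T'})+\kappa$, which completes the induction. ∎

*Proof of Theorem 4.* We may assume that $\epsilon_n<1$ and $\epsilon_n\to0$.

*One layer.* For $r\ge2$, apply Lemma 4 with $L=r^2$ and $\eta=\min_{n\le L}\epsilon_n$, and call the word length $w(r)$. Take independent copies $Z^{(u)}$, $u\in\mathbb Z$, of the resulting chain, and put

$$Y_t=\big(Z_i^{(t-i)}\big)_{0\le i<L}.$$

At each time step, one new copy starts, the oldest is dropped, and the others advance by one step. So $\mathbf Y$ is a stationary Markov chain. Its state consists of independent fair bits. Since $Y^n$ depends on fewer than $n+L$ copies, $\bar H(\mathbf Y)\le2w(r)$.

Disjoint time sets $S$ and $T$ observe disjoint coordinates of every copy. If their distance exceeds $L$, they observe no common copy. By tensorization, $\mathbf Y$ satisfies $\rho^*(n)\le\epsilon_n$ for all $n$.

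Call the $rw(r)$ bits in coordinates $i=0,r,\dots,(r-1)r$ of $Y_t$ *leading*, and the other bits *spare*. Over $r$ consecutive times, the leading coordinates come from distinct copies. These leading bits are therefore independent and fair.

*The chain.* Take independent layers with parameters $r_1\le r_2\le\cdots$, tending to infinity so slowly that $v_j=r_jw(r_j)=o(j)$. At time $t$, list the leading bits of layers $1,2,\dots$ in order, and do the same for the spare bits. Let $X_t$ be the number whose binary expansion has the spare list in the perfect-square positions and the leading list in the other positions.

Then $X_t$ is uniform on $[0,1]$, and it almost surely determines the states of all layers at time $t$. Hence $\mathbf X$ is a stationary Markov chain. Tensorization gives $\rho^*(n)\le\epsilon_n$, so $\mathbf X$ is also ergodic.

*The ID.* Fix $k$. All but finitely many layers have $r_j\ge k$. Hence $[X^k]_b$ contains at least $k(b-\sqrt b)-O_k(1)$ independent fair bits, and

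$$\log\frac1{p_b(X^k)}\ge k(b-\sqrt b)-O_k(1).$$

On the other hand, $[X^k]_b$ takes at most $2^{kb}$ values, so $P(p_b(X^k)<b^{-2}2^{-kb})\le b^{-2}$. By the Borel–Cantelli lemma, $\lambda_k=k$ almost surely. So $\mathbf X$ is regular and $d(X^k)=k$.

*The RDD.* The first $b$ digits contain at most $\sqrt b$ spare bits. Their leading bits come from layers $1,\dots,j(b)$, where $j(b)\le b$ and

$$\sum_{j\le j(b)}v_j\le b+v_{j(b)}=b+o(b).$$

Since $r_j\to\infty$,

$$\bar H([\mathbf X]_b)\le\sqrt b+\sum_{j\le j(b)}\frac{2v_j}{r_j}=o(b).$$

Theorem 1 gives $\dim_R(\mathbf X)=0$. ∎

**Corollary 3.** *The chain of Theorem 4 has $d_o(\mathbf X)=1$, yet $P_n(\alpha,\delta)\to1$ for all $\alpha,\delta>0$. Hence ρ\*-mixing cannot replace the dependence hypothesis in Theorem 2(a), in Theorem 3(a), or in the converse of [8].*

*Proof.* For each $k$, $H_k([\mathbf X]_b)/b\to d(X^{k+1})-d(X^k)=1$. Recovery follows from Theorem 3(b), since the chain is ergodic and its RDD is zero. ∎

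## VI. Conclusions

For an ergodic source, RDD and ID can differ only if past and future are completely singular across every gap. When they are not, and local dimensions exist, the common value is the sharp threshold for recovery from Gaussian measurements. The condition $\Gamma=0$ characterizes the sources for which the equality survives every relabeling. Among the classical mixing conditions, β-mixing and everything stronger suffice, while α-, ρ- and ρ\*-mixing allow the largest possible gap, even for Markov chains.
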